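\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\zd}{{\mathbb Z^d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{A short proof of Gibbsianness\\ for the locally thinned Bernoulli field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the field of isolated particles of an i.i.d.~Bernoulli configuration of density $p$ on $\zd$. Engler, Jahnel and K\"ulske showed that it is Gibbs for small $p$, by a cluster expansion, and for large $p$, by Dobrushin's criterion for a model of dominos.

We obtain both regimes from one elementary recursion for the effect of conditioning on one more site. The proof is self-contained. It gives exponential quasilocality for $p<1/(8d^2+1)$ and for $p>4d/(4d+1)$, which enlarges the known high-density range in every dimension $d\ge2$.
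\end{abstract}

\section{Introduction}\label{Sec_Intro}

Thinning is a standard way to turn a completely random point pattern into one with a hard core. In Mat\'ern's first model~\cite{Ma86}, a point of a Poisson process survives only if no other point lies within a given distance. This paper concerns the lattice analogue, in which a particle of a Bernoulli field on $\zd$ survives only if all adjacent sites are vacant.

Although the rule is local, the conditional probabilities of the thinned field need not depend continuously on the configuration far away. Such a loss of the Gibbs property under local maps is familiar from renormalization theory~\cite{EFS93}, and it occurs even for independent input. The complementary thinning, which deletes the isolated particles, is non-Gibbsian at large density on $\zd$, $d\ge2$, and on trees~\cite{JK23,HKS23}, while it is Gibbsian at all densities on the line~\cite{KS25}.

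For the thinning that keeps the isolated particles, Engler, Jahnel and K\"ulske~\cite{EJK22} proved Gibbsianness at both ends of the density range. They pass to a first-layer model, the Bernoulli field conditioned to have no isolated particle in a given region, and show that it forgets its boundary condition. At small $p$ they use a cluster expansion with two classes of polymers. At large $p$ they group the sites into dominos and estimate the Dobrushin matrix of the resulting four-state model.

Here we prove their theorem by one argument for both regimes, using only independence and elementary conditional probabilities. We show that the influence of a vacancy of the thinned field at distance $r$ is at most an explicit constant $\kappa$ times the largest such influence at distance $r-2$. This constant tends to zero both as $p\downarrow0$ and as $p\uparrow1$.

Two ingredients come from~\cite{EJK22}: the construction of the specification as a limit of conditional probabilities given an annulus, and the observation that a surviving particle fixes the Bernoulli spins around it. The idea of handling conditions one at a time goes back to the proof of the Lov\'asz local lemma~\cite{EL75}; see~\cite{SS05} for its relation to lattice gases. Wang and Yin~\cite{WY24} obtain decay of correlations by comparing measures that differ in one constraint. Deleting nearby constraints to gain independence, and then restoring them one by one, also underlies the counting local lemmas of Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ26} and of Jain, Mizgerd and Pham~\cite{JMP26}. These three works treat general constraint systems by a recursive coupling or an expansion over $2$-trees. We use none of their results, since in the present model a spin-flip estimate closes the recursion after one step.

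Section~\ref{Sec_Setting} contains the definitions and results, and Section~\ref{Sec_Strategy} states the estimate on which they rest. Section~\ref{Sec_Bounds} compares the thresholds with earlier ones. All proofs are in Section~\ref{Sec_Proofs}.

\section{Setting and main results}\label{Sec_Setting}

Let $d\ge1$, $\Omega=\{0,1\}^{\zd}$ and $q=1-p$, and let $\mu_p$ be the Bernoulli product measure of density $p$ on $\Omega$. We identify a configuration with its set of occupied sites. We write $\dist$ for the graph distance, $\bar A$ for the set of sites within distance one of $A$, and $A\cup i$ for $A\cup\{i\}$. The isolation events and the thinning map are
\[
I_i=\{\omega\in\Omega\colon \omega_i=1,\ \omega_j=0\text{ for all }j\sim i\},
\qquad T(\omega)=\{i\in\zd\colon\omega\in I_i\}.
\]
The thinned measure $\mu'_p=\mu_p\circ T^{-1}$ lives on $\Omega'=T(\Omega)$, the set of configurations without adjacent particles.

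A \emph{specification} $\gamma$ on $\Omega'$ assigns to each finite $\Lambda\Subset\zd$ and each $\xi\in\Omega'$ a probability vector $\gamma_\Lambda(\cdot|\xi)$ on the subsets $\sigma\subset\Lambda$. This vector must be a measurable function of $\xi\sm\Lambda$ and charge only sets $\sigma$ with $\sigma\cup(\xi\sm\Lambda)\in\Omega'$. Replacing $\xi\cap\Lambda$ by a sample of $\sigma$ then defines a proper kernel on $\Omega'$. The kernels must also be \emph{consistent}:
\begin{equation}\label{eq_cons}
\gamma_V(\sigma\cup\tau|\xi)=\gamma_\Lambda\big(\sigma\big|\tau\cup(\xi\sm V)\big)\sum_{\rho\subset\Lambda}\gamma_V(\rho\cup\tau|\xi)
\end{equation}
whenever $\sigma\subset\Lambda\subset V\Subset\zd$, $\tau\subset V\sm\Lambda$ and $\tau\cup(\xi\sm V)\in\Omega'$. The specification is \emph{quasilocal} if all maps $\xi\mapsto\gamma_\Lambda(\sigma|\xi)$ are continuous in the product topology. We call $\mu'_p$ a \emph{Gibbs measure} if it satisfies the DLR equations for a quasilocal specification, that is, if $\gamma_\Lambda$ is a version of its conditional law given the configuration outside $\Lambda$, for every $\Lambda\Subset\zd$.

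As in~\cite{EJK22}, we construct the kernels for boundary conditions in $\Omega'$. Section~\ref{Sec_Ext} shows that they extend to a quasilocal specification on all of $\Omega$. The following is~\cite[Theorem~2.1]{EJK22}, with explicit constants.

\begin{thm}[Gibbsianness at low and high density]\label{thm_main}
Let $d\ge1$ and
\[
p_1=\frac1{8d^2+1},\qquad p_2=\frac{4d}{4d+1}.
\]
Then $\mu'_p$ is a Gibbs measure for every $p\in[0,1]\sm[p_1,p_2]$.
\end{thm}

Both regimes are instances of a single condition.

\begin{prop}[Exponential quasilocality]\label{prop_exp}
Let $0<p<1$ and suppose that
\begin{equation}\label{eq_kappa}
\kappa:=\frac{8d^2}{q/p+2dp/q}<1.
\end{equation}
Then $\mu'_p$ satisfies the DLR equations for a specification $\gamma'$ such that
\[
|\gamma'_\Lambda(\sigma|\xi)-\gamma'_\Lambda(\sigma|\eta)|\le C|\Lambda|\,e^{-c\dist(\Lambda,\Delta^c)}
\]
for all $\sigma\subset\Lambda\subset\Delta\Subset\zd$ and all $\xi,\eta\in\Omega'$ that agree on $\Delta$. The constants $C,c>0$ depend only on $p$ and $d$.
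\end{prop}

\section{Strategy of proof}\label{Sec_Strategy}

Let $0<p<1$. We reveal the thinned configuration site by site. A partial observation is a pair $(A,B)$ of disjoint finite sets with $A\in\Omega'$, where $A$ holds the observed particles and $B$ the observed vacancies. We call such a pair \emph{admissible} and put
\[
[A,B]=\bigcap_{j\in A}I_j\cap\bigcap_{j\in B}I_j^c .
\]
This event contains the cylinder $\{\omega\cap\overline{A\cup B}=A\}$, so it has positive probability. The key estimate says that one more observation has little effect far away, whatever has been observed before.

\begin{prop}[Influence of one site]\label{prop_one}
Assume~\eqref{eq_kappa}. Fix $\sigma\subset\Lambda\Subset\zd$ with $\Lambda\neq\emptyset$, and set
\[
f(A,B)=\mu_p\big(T(\omega)\cap\Lambda=\sigma\,\big|\,[A,B]\big).
\]
If $(A,B)$ and $(A',B')$ are admissible, and the second pair arises from the first by adding a site $i$ to $A$ or to $B$, then
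\[
|f(A',B')-f(A,B)|\le 8d^2\kappa^{\dist(i,\Lambda)/2-2}.
\]
\end{prop}

The proof rests on the fact that $\mu_p$, conditioned on particles of the thinned field alone, is still a product measure. A new particle at $i$ can therefore affect $\Lambda$ only through the observed vacancies near $i$. There are at most $2dk$ relevant ones, where $k$ is the number of neighbors of $i$ whose spins are not yet fixed.

Conversely, the influence of a new vacancy at $i$ is that of a particle at $i$, multiplied by the conditional odds of the particle. These odds are small at both ends of the density range. For small $p$ it pays to remove the particle, and for large $p$ it pays to give it a neighbor. The second option is missing when $k=0$, but then the particle has no influence at all.

The resulting bound is summable over $i$. Hence the conditional probabilities given a growing annulus converge uniformly, and their limit is the required specification.

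\section{Earlier bounds and the intermediate regime}\label{Sec_Bounds}

The low-density threshold in~\cite{EJK22} is not explicit. At high density, the condition in~\cite[Proposition~2.2]{EJK22} is
\begin{equation}\label{eq_dob}
2(d-1)(d-2)(1-p^2)+4(d-1)pq+\frac{2q}{1-pq}+6(d-1)q<1.
\end{equation}
For $d\ge2$ this forces $p>p_2$. Indeed, the left-hand side is at least $4$ for $p\le1/2$, and at least $(8d-6)/(4d+1)>1$ for $1/2\le p\le p_2$. In high dimensions, \eqref{eq_dob} requires $q=O(d^{-2})$, whereas Theorem~\ref{thm_main} allows $q$ of order $d^{-1}$. Table~\ref{table1} gives numerical values.

\begin{table}[ht]
\centering
\caption{Rigorous high-density thresholds}\label{table1}
\begin{tabular}{c|c|c|c}
$d$ & disagreement percolation~\cite{EJK22} & Dobrushin~\cite{EJK22} & Theorem~\ref{thm_main}\\ \hline
$2$ & $0.9428$ & $0.9155$ & $0.8889$\\
$3$ & $0.9759$ & $0.9663$ & $0.9231$
\end{tabular}
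\end{table}

For $d=1$, condition~\eqref{eq_dob} reads $p>(\sqrt5-1)/2$, which is better than our $p_2=4/5$. For $d=2$, the value $0.8438$ is also reported in~\cite{EJK22}, on the basis of simulated percolation thresholds. Finally, \eqref{eq_kappa} fails at $p=1/2$ in every dimension, so our argument does not decide the intermediate regime.

\section{Proofs}\label{Sec_Proofs}

\subsection{Proof of Proposition~\ref{prop_one}}

For integers $r\ge0$, let $\delta(r)\le1$ be the supremum of $|f(A,B\cup i)-f(A,B)|$ over all admissible pairs $(A,B)$ and all $i\notin A$ with $\dist(i,\Lambda)\ge r$.

Fix such $A$, $B$ and $i$, with $r\ge3$. We may assume $i\notin\bar A\cup B$, since otherwise $[A,B\cup i]=[A,B]$ and $(A\cup i,B)$ is not admissible. Let $N$ be the set of neighbors of $i$ outside $\bar A$, and let $k=|N|\le 2d$.

The event $[A,\emptyset]$ is the cylinder $\{\omega\cap\bar A=A\}$, so $\mu_p(\cdot|[A,\emptyset])$ is a product measure. On this event the neighbors of $i$ in $\bar A$ are vacant. Thus $I_i$ occurs exactly when $i$ is occupied and $N$ is vacant.

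\paragraph{Influence of a particle:}
Let $R=\bar N\sm\{i\}$. Each site of $N$ contributes itself and $2d-1$ neighbors other than $i$, so $|R|\le2dk$. All sites of $R$ are within distance two of $i$.

Consider a site $j\notin R\cup i$. If $j\in\bar A$, then $[A,\emptyset]$ decides whether $I_j$ occurs. If $j\notin\bar A$, then neither $j$ nor any neighbor of $j$ lies in $N\cup i$. Hence, given $[A,\emptyset]$, the event $I_i$ is independent of the family $(I_j)_{j\notin R\cup i}$. Both $\Lambda$ and $B\sm R$ are disjoint from $R\cup i$, and so
\[
f(A\cup i,B\sm R)=f(A,B\sm R).
\]
Now put the sites of $B\cap R$ back on both sides, one at a time. Each of these at most $4dk$ steps changes a value of $f$ by at most $\delta(r-2)$. Therefore
\begin{equation}\label{eq_particle}
|f(A\cup i,B)-f(A,B)|\le4dk\,\delta(r-2).
\end{equation}

\paragraph{Odds of a particle:}
Take $\omega\in[A\cup i,B]$ and flip one spin in $N\cup i$. The spins in $\bar A$ are unchanged, and $I_i$ no longer holds. No new isolated particle appears either: we have removed a particle that had no occupied neighbor, or we have added a particle next to the occupied site $i$. So each of the $k+1$ flips maps $[A\cup i,B]$ into $[A,B\cup i]$.

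The images are disjoint, because they show different patterns on $N\cup i$. The flip at $i$ multiplies the probability of $[A\cup i,B]$ by $q/p$, and each flip in $N$ multiplies it by $p/q$. Hence
\begin{equation}\label{eq_odds}
t:=\frac{\mu_p([A\cup i,B])}{\mu_p([A,B\cup i])}\le\frac1{q/p+kp/q}.
\end{equation}

\paragraph{Influence of a vacancy:}
Since $[A,B]$ is the disjoint union of $[A\cup i,B]$ and $[A,B\cup i]$, we have
\[
(1+t)f(A,B)=t\,f(A\cup i,B)+f(A,B\cup i).
\]
Together with~\eqref{eq_particle} and~\eqref{eq_odds}, this gives
\[
|f(A,B\cup i)-f(A,B)|=t\,|f(A\cup i,B)-f(A,B)|\le\frac{4dk}{q/p+kp/q}\,\delta(r-2).
\]
The fraction increases with $k$ and equals $\kappa$ at $k=2d$. Taking the supremum, we obtain
\[
\delta(r)\le\kappa\,\delta(r-2),\qquad r\ge3.
\]
As $\delta\le1$, it follows that $\delta(r)\le\kappa^{r/2-1}$ for all $r\ge0$. This proves the claim for a vacancy. For a particle it follows from~\eqref{eq_particle} if $\dist(i,\Lambda)\ge3$, and it is trivial otherwise. \qed

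\subsection{Proof of Proposition~\ref{prop_exp} and Theorem~\ref{thm_main}}

\begin{proof}[Proof of Proposition~\ref{prop_exp}]
For $\Lambda\subset\Delta\Subset\zd$ and $\xi\in\Omega'$, consider the elementary conditional probability
\[
\gamma'_{\Lambda,\Delta}(\sigma|\xi)=\mu'_p\big(\omega'\cap\Lambda=\sigma\,\big|\,\omega'=\xi\text{ on }\Delta\sm\Lambda\big).
\]
It equals $f(A,B)$ for $A=(\Delta\sm\Lambda)\cap\xi$ and $B=(\Delta\sm\Lambda)\sm\xi$. Enlarge $\Delta$ one site at a time. By Proposition~\ref{prop_one}, for every finite $\Delta'\supset\Delta$,
\[
|\gamma'_{\Lambda,\Delta'}(\sigma|\xi)-\gamma'_{\Lambda,\Delta}(\sigma|\xi)|
\le8d^2\sum_{i\notin\Delta}\kappa^{\dist(i,\Lambda)/2-2}
\le C_0|\Lambda|\,\kappa^{\dist(\Lambda,\Delta^c)/4},
\]
where $C_0=8d^2\kappa^{-2}\sum_{j\in\zd}\kappa^{\dist(0,j)/4}<\infty$. Thus $\gamma'_\Lambda=\lim_{\Delta\uparrow\zd}\gamma'_{\Lambda,\Delta}$ exists, uniformly in $\xi$. Since $\gamma'_{\Lambda,\Delta}(\sigma|\xi)$ depends only on $\xi\cap(\Delta\sm\Lambda)$, the asserted estimate holds with $C=2C_0$ and $e^{-c}=\kappa^{1/4}$.

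The remaining properties hold for all large $\Delta$ and pass to the limit. For $\Delta\supset\bar\Lambda$, the probability vector $\gamma'_{\Lambda,\Delta}(\cdot|\xi)$ charges only sets $\sigma$ with $\sigma\cup(\xi\sm\Lambda)\in\Omega'$. For $\Delta\supset V$, equation~\eqref{eq_cons} for $\gamma'_{V,\Delta}$ and $\gamma'_{\Lambda,\Delta}$ is the chain rule for conditional probabilities. Finally, if $G$ is a cylinder event based in $\Lambda^c$ and $\Delta$ contains its base, then
\[
\int_G\gamma'_{\Lambda,\Delta}(\sigma|\xi)\,\mu'_p(\mathrm d\xi)=\mu'_p\big(G\cap\{\omega'\cap\Lambda=\sigma\}\big).
\]
In the limit these are the DLR equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For $0<p<1$ we have $\kappa\le\min\{8d^2p/q,\,4dq/p\}$. This is less than one if $p<p_1$ or $p>p_2$, so Proposition~\ref{prop_exp} applies. For $p\in\{0,1\}$, the measure $\mu'_p$ is the point mass at the empty configuration. The kernels $\gamma'_\Lambda(\emptyset|\xi)=1$ then form a quasilocal specification for it, on $\Omega'$ as well as on $\Omega$.
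\end{proof}

\subsection{Extension to all boundary conditions}\label{Sec_Ext}

The theorem is now proved. For readers who prefer specifications defined on all of $\Omega$, we extend the kernels of Proposition~\ref{prop_exp}.

The bound~\eqref{eq_odds} did not use the distance from $i$ to $\Lambda$. It gives $\mu_p(I_i^c|[A,B])\ge q$ for all admissible $(A,B)$ and $i\notin A$, and hence $\gamma'_\Lambda(\emptyset|\cdot)\ge q^{|\Lambda|}$. For $\xi\in\Omega$ we may therefore define
\[
\hat\gamma_\Lambda(\cdot|\xi)=\gamma'_\Lambda\big(\cdot\big|T(\xi\sm\Lambda)\big)\ \text{ conditioned on }\ \big\{\sigma\cap\overline{\xi\sm\Lambda}=\emptyset\big\}.
\]
This is a continuous function of $\xi\sm\Lambda$. It coincides with $\gamma'_\Lambda(\cdot|\xi)$ for $\xi\in\Omega'$, so the DLR equations are unaffected.

To check consistency, let $\Lambda\subset V$ and $\zeta=\xi\sm V$. Draw $\sigma\cup\tau$ from $\hat\gamma_V(\cdot|\xi)$, where $\sigma\subset\Lambda$ and $\tau\subset V\sm\Lambda$. Then $\tau\in\Omega'$ and $\tau\cap\bar\zeta=\emptyset$, so $T(\tau\cup\zeta)=\tau\cup T(\zeta)$. By~\eqref{eq_cons}, the law of $\sigma$ given $\tau$ is $\gamma'_\Lambda(\cdot|\tau\cup T(\zeta))$ conditioned on $\sigma\cap\bar\zeta=\emptyset$. Under this law $\sigma$ automatically avoids $\bar\tau$, so the law is $\hat\gamma_\Lambda(\cdot|\tau\cup\zeta)$, as required.

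\end{document}
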